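\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Aharoni's theorem for WCG spaces]{Aharoni's theorem for weakly
compactly generated Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weakly compactly generated Banach space of
density~$\aleph_n$ admits a bi-Lipschitz embedding into~$c_0(\omega_n)$,
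with distortion of the optimal order~$n$, and that every such space of
density at most the continuum embeds into~$\ell_\infty$ with distortion at
most~$3$. Up to the constants, the same holds for spaces with a norming
Markushevich basis. It follows that a superreflexive space embeds into
some~$c_0(\Gamma)$ precisely when its density is below~$\aleph_\omega$.

Weak compact generation cannot be relaxed to weak Lindel\"of
determinacy: there is a counterexample of density at most the continuum, and
at density~$\aleph_1$ the question is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\noindent
Aharoni~\cite{Ah} proved that every separable Banach space is bi-Lipschitz
equivalent to a subset of~$c_0$. Our aim is to find out how much of this
theorem survives without separability. There are two natural targets: the
spaces~$c_0(\Gamma)$, and the space~$\ell_\infty$, which contains a
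bi-Lipschitz copy of~$c_0(\mathfrak c)$ by a result of Aharoni and
Lindenstrauss~\cite{AhL}. Here $\mathfrak c=2^{\aleph_0}$.

Two obstructions are known. The first is size. Work of Pelant and
R\"odl~\cite{PR} shows that $\ell_p(\Gamma)$, for $1\le p<\infty$, has no
uniform embedding into any space~$c_0(\Lambda)$ once $\Gamma$ is large; see
also \cite{AKLR,HS}. The second appears already at density~$\aleph_1$.
Pelant, Holick\'y and Kalenda~\cite{PHK} showed that $C[0,\omega_1]$ has no
uniform embedding into any~$c_0(\Gamma)$, and Kalton~\cite{Ka} showed that it
has none into~$\ell_\infty$.

The positive results closest to ours rely on lattice structure. H\'ajek,
Johanis and Schlumprecht~\cite{HJS} proved that $L_p(\mu)$, for
$1\le p<\infty$, has a bi-Lipschitz embedding into some~$c_0(\Gamma)$ if and
only if its density is less than~$\aleph_\omega$. Kalton~\cite{Ka} embedded
into~$\ell_\infty$ every space with an unconditional basis of cardinality at
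most~$\mathfrak c$. Since $C[0,\omega_1]$ is not weakly compactly generated,
two questions remain. Does every weakly compactly generated space of density
less than~$\aleph_\omega$ embed into some~$c_0(\Gamma)$? Does every such
space of density at most~$\mathfrak c$ embed into~$\ell_\infty$? We refer to
\cite{GLZ,HJS,Ka} for this circle of problems. As far as we know, both
questions have been open even for reflexive spaces. We answer both
affirmatively.

The following terminology will be used throughout.
\begin{itemize}
\item A map~$f$ between metric spaces is an \emph{embedding with distortion
  at most~$K$} if, for some $r>0$, we have
  $r\,d(x,y)\le d(f(x),f(y))\le Kr\,d(x,y)$ for all $x,y$. It is
  \emph{bi-Lipschitz} if this holds for some~$K$.
\item It is a \emph{uniform embedding} if it is injective and both $f$
  and~$f^{-1}$ are uniformly continuous. It is a \emph{coarse embedding} if
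  $\rho_1(d(x,y))\le d(f(x),f(y))\le\rho_2(d(x,y))$ for some non-decreasing
  real functions $\rho_1,\rho_2$ which tend to infinity.
\item A Banach space is \emph{weakly compactly generated} (WCG) if it is the
  closed linear span of a weakly compact set. It is \emph{weakly Lindel\"of
  determined} (WLD) if it is the closed linear span of a family of vectors
  such that each functional vanishes on all but countably many of them.
\end{itemize}
Our proofs need less than weak compactness, and we isolate what they use.

\begin{definition}\label{sparse}
Let $\lambda\ge1$. A Banach space~$X$ is \emph{$\lambda$-sparse} if there are
a family $(e_\gamma)_{\gamma\in\Gamma}$ with dense linear span in~$X$,
subsets $\Gamma_k$ $(k\in\N)$ of~$\Gamma$, and a set $D\subseteq B_{X^*}$
such that:
\begin{enumerate}
\item[(S1)] $\|x\|\le\lambda\sup_{\phi\in D}|\phi(x)|$ for each $x\in X$;
\item[(S2)] for each $\phi\in D$, $\gamma\in\Gamma$ and $\delta>0$, there is
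  $k\in\N$ such that $\gamma\in\Gamma_k$ and the set
  $\{\eta\in\Gamma_k:|\phi(e_\eta)|>\delta\}$ is finite.
\end{enumerate}
It is \emph{sparse} if it is $\lambda$-sparse for some~$\lambda$.
\end{definition}

All WCG spaces, all weakly countably determined (Va\v s\'ak) spaces and all
spaces $L_1(\mu)$ are $1$-sparse. Every space with a norming Markushevich
basis is sparse, and this includes the spaces with an unconditional basis.
Section~\ref{prelim} contains these facts and the other background that we
need. The main result is proved in Section~\ref{seccnought}.

\begin{theorem}\label{cnought}
Let $n\ge1$. Each subset of density at most~$\aleph_n$ of a $\lambda$-sparse
Banach space embeds into~$c_0(\omega_n)$ with distortion at most
$\lambda(28n+10)$.

In particular, every WCG space of density less than~$\aleph_\omega$ has a
bi-Lipschitz embedding into some~$c_0(\Gamma)$.
\end{theorem}

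In Section~\ref{secellinfty} we treat the second target. Here the
cardinality of the target is the only restriction.

\begin{theorem}\label{ellinfty}
Let $\kappa$ be an infinite cardinal. Each subset of density at
most~$2^\kappa$ of a $\lambda$-sparse Banach space embeds
into~$\ell_\infty(\kappa)$ with distortion at most~$3\lambda$.

In particular, every WCG space of density at most~$\mathfrak c$ embeds
into~$\ell_\infty$ with distortion at most~$3$.
\end{theorem}

Section~\ref{seclimits} is concerned with the limits of these theorems, and
contains the proofs of the remaining statements. The usual next step beyond
Va\v s\'ak spaces is the class of WLD spaces, and there both theorems break
down.

\begin{theorem}\label{wld}
\begin{enumerate}
\item[(i)] There is a WLD space~$X$ of density at most~$\mathfrak c$ such that
  $X$ has no coarse embedding, and $B_X$ has no uniform embedding,
  into~$\ell_\infty$ or into any sparse space.
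\item[(ii)] Under Martin's Axiom $\mathrm{MA}(\aleph_1)$, every WLD space of
  density~$\aleph_1$ is $1$-sparse.
\end{enumerate}
Hence the statement that every WLD space of density~$\aleph_1$ has a
bi-Lipschitz embedding into~$c_0(\omega_1)$ is independent of ZFC, and so is
the corresponding statement for~$\ell_\infty$.
\end{theorem}

Combining Theorem~\ref{cnought} with a free-set argument of the kind used in
\cite{PR,AKLR}, we obtain the following two sharp results.

\begin{corollary}\label{sharp}
\begin{enumerate}
\item[(i)] For $n\ge1$, let $K_n$ be the infimum of the numbers~$K$ such that
  every reflexive space of density~$\aleph_n$ embeds into
  some~$c_0(\Gamma)$ with distortion at most~$K$. Then
  $(n+1)/2\le K_n\le 28n+10$.
\item[(ii)] A superreflexive Banach space has a bi-Lipschitz embedding into
  some~$c_0(\Gamma)$ if and only if its density is less than~$\aleph_\omega$.
\end{enumerate}
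\end{corollary}

It is classical that $C[0,\omega_1]$ has no linear embedding into a WCG
space. Russo and Somaglia~\cite{RS} proved that it has none into a space with
a norming Markushevich basis; see also~\cite{HR}. Linearity is not needed in
either result.

\begin{corollary}\label{ordinal}
The space $C[0,\omega_1]$ has no coarse embedding, and its unit ball has no
uniform embedding, into any sparse Banach space.
\end{corollary}

Our method has parallels in the work of Kania, Koszmider and Laustsen~\cite{KKL},
who showed that a weak$^*$ compact subset of~$C_0[0,\omega_1)^*$ is either
uniformly Eberlein compact or contains~$[0,\omega_1]$. In the Eberlein case
they enumerate countable blocks of ordinals in order to sort the relevant
sets into countably many classes. In the other case they pass to finitely
supported rational measures with a common pattern of coefficients, and use
the $\Delta$-system lemma to split these into a fixed root and a moving
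remainder, which leaves a point mass behind in the limit.

We apply similar devices to vectors. In a sparse space the moving remainder
leaves no trace in the limit, so each vector of a $\Delta$-system of small
diameter is close to the root. The main new step is to cut a vector down to
the intersection of \emph{all} its possible roots. In density~$\aleph_n$,
this is already the intersection of $n$ of them, which keeps the error
bounded. Our theorems also give the dichotomies of~\cite{KKL} a metric form.

\begin{corollary}\label{dichotomy}
Let $X$ be a quotient of~$C_0[0,\omega_1)$, or let $X=C(K)$ for a weak$^*$
compact subset~$K$ of~$C_0[0,\omega_1)^*$. Then precisely one of the
following holds:
\begin{enumerate}
\item[(I)] $X$ has a bi-Lipschitz embedding into~$c_0(\omega_1)$;
\item[(II)] $X$ contains a subspace isomorphic to~$C_0[0,\omega_1)$, and
  $B_X$ has no uniform embedding into~$\ell_\infty$.
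\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{prelim}

\subsection*{General conventions}
Banach spaces are real; a complex space may be treated as a real one for our
purposes. We write $B_X$ for the closed unit ball of~$X$, $B(x,1)$ for the
closed ball with centre~$x$ and radius~$1$, and $[m]$ for $\{1,\ldots,m\}$.
The \emph{density} of a metric space is the least cardinality of a dense
subset.

\subsection*{Sparse spaces}
By a theorem of Amir and Lindenstrauss~\cite{AL}, a WCG space is the closed
span of a family $(e_\gamma)_{\gamma\in\Gamma}$ such that
$(\phi(e_\gamma))_{\gamma\in\Gamma}\in c_0(\Gamma)$ for every
functional~$\phi$. It is therefore $1$-sparse, with $\Gamma_k=\Gamma$ and
$D=B_{X^*}$. Fabian, Godefroy, Montesinos and Zizler~\cite{FGMZ} proved that
$X$ is a Va\v s\'ak space if and only if (S2) holds with $D=B_{X^*}$ for some
bounded family with dense span and some sets~$\Gamma_k$. Definition~\ref{sparse}
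is their condition, restricted to a norming set of functionals.

A Markushevich basis is \emph{norming} if (S1) holds, for some~$\lambda$,
when $D$ is the unit ball of the linear span of the coordinate functionals.
Then (S2) holds with $\Gamma_k=\Gamma$. Finally, each space $L_1(\mu)$ is an
$\ell_1$-sum of WCG spaces. Take the union of the Amir--Lindenstrauss
families of the summands, and let $D$ consist of the functionals in the dual
ball which vanish on all but finitely many summands. This shows that
$L_1(\mu)$ is $1$-sparse.

We record four simple observations about Definition~\ref{sparse}.
\begin{enumerate}
\item[(a)] A subset of infinite density~$\kappa$ lies in the closed span of at
  most~$\kappa$ of the vectors~$e_\gamma$. This span is $\lambda$-sparse, as
  we see by restricting the functionals.
\item[(b)] The formula $|x|=\sup_{\phi\in D}|\phi(x)|$ defines a norm with
  $|x|\le\|x\|\le\lambda|x|$, and $X$ is $1$-sparse in this norm.
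\item[(c)] For $\phi\in D$, the set
  $\supp\phi=\{\gamma\in\Gamma:\phi(e_\gamma)\ne0\}$ is countable. Indeed,
  by~(S2), each set $\{\gamma:|\phi(e_\gamma)|>\delta\}$ is covered by
  countably many finite sets.
\item[(d)] We may, and shall, assume that the countable family
  $\mathcal W=\{\Gamma_k:k\in\N\}$ is closed under finite intersections. Then
  one set $W\in\mathcal W$ witnesses (S2) for finitely many functionals at
  once.
\end{enumerate}
By (a) and~(b), it suffices to prove Theorems \ref{cnought}
and~\ref{ellinfty} for the whole of a $1$-sparse space, with
$|\Gamma|\le\aleph_n$ and $|\Gamma|\le2^\kappa$, respectively.

\subsection*{Free sets}
We need two forms of a theorem of Kuratowski~\cite{Ku}. We include the short
proof of the first.

\begin{lemma}\label{nofree}
For each $n\ge0$, there is a map~$h_n$ from the finite subsets of~$\omega_n$
to its countable subsets such that each $A\subseteq\omega_n$ with $|A|=n+1$
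contains a point $\gamma\in h_n(A\setminus\{\gamma\})$.
\end{lemma}

\begin{proof}
Let $h_0$ be constantly equal to~$\omega$. Given $h_n$, choose an injection
$j_\beta\colon\beta\to\omega_n$ for each $\beta<\omega_{n+1}$. Set
$h_{n+1}(\emptyset)=\emptyset$ and
$h_{n+1}(S)=j_\beta^{-1}[h_n(j_\beta[S\setminus\{\beta\}])]$, where
$\beta=\max S$. If $|A|=n+2$ and $\beta=\max A$, then the property of~$h_n$,
applied to $j_\beta[A\setminus\{\beta\}]$, gives the required point.
\end{proof}

\begin{theorem}[Kuratowski]\label{free}
Let $g$ assign a finite subset of~$\omega_n$ to each $n$-element subset
of~$\omega_n$. Then there is $A\subseteq\omega_n$ with $|A|=n+1$ such that
$\gamma\notin g(A\setminus\{\gamma\})$ for each $\gamma\in A$.
\end{theorem}

\subsection*{From partitions to embeddings}
The link between point-finite covers and embeddings into~$c_0(\Gamma)$ is
due to Pelant~\cite{Pe}; see also~\cite{Sw,HJS}. We use it in the following
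quantitative form.

\begin{lemma}\label{partition}
Let $X$ be a Banach space, $C\ge2$, and $\pi\colon X\to X$ a map such that
$\|\pi(x)-x\|\le C$ and $\pi[B(x,1)]$ is finite for each $x\in X$. Then $X$
embeds into $c_0(\mathbb Z\times\pi[X])$ with distortion at most $4C+2$.
\end{lemma}

\begin{proof}
For $w\in\pi[X]$, the set $P_w=\pi^{-1}[\{w\}]$ has diameter at most~$2C$.
For $k\in\mathbb Z$, define a $1$-Lipschitz function by
\[ f_{k,w}(x)=\max\bigl\{0,\,\min\{2^k-\dist(x,2^kP_w),\,\|x\|-2^k\}\bigr\}. \]
If $f_{k,w}(x)>\epsilon>0$, then $\epsilon<2^k<\|x\|$ and
$w\in\pi[B(2^{-k}x,1)]$. Hence $f=(f_{k,w})$ is a $1$-Lipschitz map into
$c_0(\mathbb Z\times\pi[X])$.

Let $x\ne y$, with $\|x\|\ge\|y\|$. Choose $t=2^k$ such that
$(2C+1)t\le\|x-y\|<(4C+2)t$, and let $w=\pi(x/t)$. We have $x\in tP_w$ and
$\|x\|\ge\|x-y\|/2\ge2t$, so that $f_{k,w}(x)=t$. On the other hand,
$\dist(y,tP_w)\ge\|x-y\|-2Ct\ge t$, so that $f_{k,w}(y)=0$. Thus
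$\|f(x)-f(y)\|\ge t>\|x-y\|/(4C+2)$.
\end{proof}

\section{The proof of Theorem~\ref{cnought}}\label{seccnought}
\noindent
Throughout this section, $X$ is $1$-sparse, $n\ge1$ and
$\Gamma\subseteq\omega_n$. Let $Z$ be the set of finitely supported functions
$z\colon\Gamma\to\Q$. For $z\in Z$, we write
\[ \widehat z=\sum_{\gamma\in\Gamma}z(\gamma)e_\gamma,\qquad
   \|z\|=\|\widehat z\|,\qquad \phi(z)=\phi(\widehat z)\quad(\phi\in X^*). \]
Thus $\|\cdot\|$ is a seminorm on~$Z$, and the vectors~$\widehat z$ are dense
in~$X$. For $R\subseteq\Gamma$, let $z|_R=z\cdot\mathbf 1_R\in Z$.

For each $z\in Z$ and $j\in\N$, choose $\phi_{z,j}\in D$ with
$|\phi_{z,j}(z)|\ge\|z\|-1/j$. Given a finite set $S\subseteq\Gamma$, define
\[ H(S)=\bigcup\{\supp\phi_{z,j}:z\in Z,\ \supp z\subseteq S,\ j\in\N\}
   \;\cup\bigcup_{S'\subseteq S}\bigl(h_n(S')\cap\Gamma\bigr), \]
where $h_n$ comes from Lemma~\ref{nofree}. The set $H(S)$ is countable and
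increases with~$S$. Fix an injection $\nu_S\colon H(S)\to\N$. We call a
subset~$R$ of a finite set $F\subseteq\Gamma$ \emph{closed in~$F$} if
$H(R)\cap F\subseteq R$.

The first part of the next lemma is the standard way of obtaining projections
from norming functionals; compare~\cite{Kub}.

\begin{lemma}\label{closed}
Let $F$ be a finite subset of~$\Gamma$.
\begin{enumerate}
\item[(i)] If $R$ is closed in~$F$, then $\|z|_R\|\le\|z\|$ for each $z\in Z$
  supported in~$F$.
\item[(ii)] Each non-empty family of sets which are closed in~$F$ has a
  non-empty subfamily with at most $n$ members and the same intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The functional $\phi=\phi_{z|_R,j}$ is supported in~$H(R)$, so it
vanishes at~$e_\gamma$ for each $\gamma\in F\setminus R$. Hence
$\|z|_R\|-1/j\le|\phi(z|_R)|=|\phi(z)|\le\|z\|$ for every~$j$.

(ii). Let $R_1,\ldots,R_m$ be a smallest non-empty subfamily with the same
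intersection, and assume that $m\ge n+1$. By minimality, for each
$i\in[n+1]$ we can choose
$\alpha_i\in\bigcap_{j\ne i}R_j\setminus R_i$. These points are distinct.
With $A=\{\alpha_1,\ldots,\alpha_{n+1}\}$, Lemma~\ref{nofree} gives an
index~$i$ such that $\alpha_i\in h_n(A\setminus\{\alpha_i\})$. Since
$A\setminus\{\alpha_i\}\subseteq R_i$, it follows that
$\alpha_i\in H(R_i)\cap F\subseteq R_i$, a contradiction.
\end{proof}

For $z\in Z$, let
\[ \mathcal R(z)=\bigl\{R\subseteq\supp z: R\ \text{is closed in}\ \supp z\
   \text{and}\ \|z-z|_R\|\le7\bigr\}. \]
This family contains $\supp z$. The \emph{core} of~$z$ is
$c(z)=z|_{\bigcap\mathcal R(z)}$.

\begin{lemma}\label{near}
We have $\|z-c(z)\|\le7n$ for each $z\in Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{closed}(ii), $\bigcap\mathcal R(z)=R_1\cap\dots\cap R_m$ for
some $m\le n$ and $R_1,\ldots,R_m\in\mathcal R(z)$. Then
\[ z-c(z)=(z-z|_{R_1})+\sum_{j=2}^m(z-z|_{R_j})|_{R_1\cap\dots\cap R_{j-1}}. \]
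Repeated use of Lemma~\ref{closed}(i) shows that each of these $m$ terms has
seminorm at most~$7$.
\end{proof}

We now sort $Z$ into countably many classes. Let $z\in Z$ have support
$\gamma_1<\dots<\gamma_m$, and put $a_i=z(\gamma_i)$. For $I\subseteq[m]$,
write $S_I=\{\gamma_i:i\in I\}$ and $\psi^z_I=\phi_{z|_{S_I},2}$, so that
\begin{equation}\label{norming}
 |\psi^z_I(z|_{S_I})|\ge\|z|_{S_I}\|-\tfrac12 .
\end{equation}
Let $\delta=(2+2\sum_i|a_i|)^{-1}$. By observation~(d), we can choose
$W_1,\ldots,W_m\in\mathcal W$ such that $\gamma_i\in W_i$ and
\begin{equation}\label{finite}
 \{\eta\in W_i:|\psi^z_I(e_\eta)|>\delta\}\ \text{is finite}
 \qquad(i\in[m],\ I\subseteq[m]).
\end{equation}
The \emph{type} of~$z$ consists of the following data:
\begin{itemize}
\item the sequences $(a_1,\ldots,a_m)$ and $(W_1,\ldots,W_m)$;
\item the set of pairs $(i,I)$ for which $\gamma_i\in H(S_I)$, together with
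  the number $\nu_{S_I}(\gamma_i)$ for each such pair.
\end{itemize}
There are only countably many types.

\begin{lemma}\label{root}
Suppose that the elements of a set $\mathcal A\subseteq Z$ all have the same
type, and that $\|z-z'\|\le6$ for $z,z'\in\mathcal A$. Then $c[\mathcal A]$
is finite.
\end{lemma}

\begin{proof}
Assume that $(z_k)_{k\in\N}$ is a sequence in~$\mathcal A$ whose cores are
distinct. Let $\gamma_{k,1}<\dots<\gamma_{k,m}$ be the support of~$z_k$.
After passing to a subsequence, we have a partition $[m]=I\cup J$ such that
$k\mapsto\gamma_{k,i}$ is constant for $i\in I$ and injective for $i\in J$.
The root $R=\{\gamma_{k,i}:i\in I\}$ and the function $y=z_k|_R$ do not
depend on~$k$. We claim that $R\in\mathcal R(z_k)$ for each~$k$.

First, suppose that $\gamma_{k,i}\in H(R)$. Since the types agree, we have
$\gamma_{l,i}\in H(R)$ and $\nu_R(\gamma_{l,i})=\nu_R(\gamma_{k,i})$ for
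every~$l$. As $\nu_R$ is injective, this forces $i\in I$. Hence $R$ is closed
in $\supp z_k$.

Second, let $\psi=\psi^{z_k}_J$. For $i\in J$, the points $\gamma_{l,i}$
$(l\in\N)$ are distinct elements of~$W_i$. By~\eqref{finite}, for
sufficiently large~$l$ we therefore have
\[ |\psi(z_l-y)|\le\sum_{i\in J}|a_i|\,|\psi(e_{\gamma_{l,i}})|
   \le\delta\sum_{i\in J}|a_i|\le\tfrac12 . \]
Together with~\eqref{norming}, this gives
\[ \|z_k-y\|\le|\psi(z_k-y)|+\tfrac12
   \le|\psi(z_k-z_l)|+|\psi(z_l-y)|+\tfrac12\le7, \]
and the claim follows.

Consequently each $c(z_k)$ is the restriction of~$y$ to a subset of the
finite set~$R$. This contradicts the assumption that the cores are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{cnought}}]
Label the types by distinct natural numbers. For $x\in X$, choose
$q(x)\in Z$ whose type has the least label among all $z\in Z$ with
$\|x-\widehat z\|<2$. (For separable spaces, taking the first nearby point of
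a dense sequence is the usual way of producing a point-finite cover. Here we
take the first nearby type.) Define
\[ \pi(x)=\widehat{c(q(x))}\qquad(x\in X). \]
By Lemma~\ref{near}, $\|\pi(x)-x\|\le7n+2$.

Fix $x\in X$, and take $z_0\in Z$ with $\|x-\widehat{z_0}\|<1$. Each
$x'\in B(x,1)$ satisfies $\|x'-\widehat{z_0}\|<2$, so the label of~$q(x')$ is
at most that of~$z_0$. Hence only finitely many types occur in $q[B(x,1)]$.
This set has diameter at most~$6$, so Lemma~\ref{root} shows that
$\pi[B(x,1)]$ is finite.

Since $|\pi[X]|\le|Z|\le\aleph_n$, Lemma~\ref{partition} with $C=7n+2$ gives
an embedding of~$X$ into~$c_0(\omega_n)$ with distortion at most $28n+10$.
\end{proof}

\section{The proof of Theorem~\ref{ellinfty}}\label{secellinfty}
\noindent
Let $X$ be $1$-sparse, with $|\Gamma|\le2^\kappa$. Regard $\Gamma$ as a
subset of $\{0,1\}^\kappa$, and let $\mathcal U$ be the family of traces
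on~$\Gamma$ of the basic open sets. Then $|\mathcal U|\le\kappa$, and for
each $\gamma\in\Gamma$ and each finite $\Phi\subseteq\Gamma$ there is
$U\in\mathcal U$ with $\gamma\in U$ and $U\cap\Phi\subseteq\{\gamma\}$. Put
$\mathcal V=\{U\cap W:U\in\mathcal U,\ W\in\mathcal W\}$.

Let $\mathcal C$ be the collection of all non-empty sets of the form
\begin{equation}\label{class}
 \Bigl\{\sum_{i=1}^ma_ie_{\eta_i}:\ \eta_i\in V_i\ (i\in[m]),\
 \Bigl\|\sum_{i\in J}a_ie_{\eta_i}\Bigr\|\ge t_J\ (J\subseteq[m])\Bigr\},
\end{equation}
where $m\in\N$, $a_i,t_J\in\Q$ and $V_i\in\mathcal V$. Clearly
$|\mathcal C|\le\kappa$. The next lemma says that a distant point can be kept
away from an entire class.

\begin{lemma}\label{separate}
Let $x=\sum_{i=1}^ma_ie_{\gamma_i}$ with $a_1,\ldots,a_m\in\Q$, and let
$v\in X$ and $\epsilon>0$. Then there is $A\in\mathcal C$ such that $x\in A$
and $\|v-x\|\le3\dist(v,A)+5\epsilon$.
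\end{lemma}

\begin{proof}
For $I\subseteq[m]$, write $x_I=\sum_{i\in I}a_ie_{\gamma_i}$, and choose
$\phi_I\in D$ and $t_I\in\Q$ such that
\[ |\phi_I(v-x_I)|\ge\|v-x_I\|-\epsilon\qquad\text{and}\qquad
   \|x_I\|-\epsilon\le t_I\le\|x_I\|. \]
Take $\delta>0$ with $\delta\sum_i|a_i|\le\epsilon$. By observation~(d) and
the property of~$\mathcal U$, there are $V_1,\ldots,V_m\in\mathcal V$ such
that $\gamma_i\in V_i$ and
\begin{equation}\label{avoid}
 |\phi_I(e_\eta)|\le\delta\qquad
 (i\in[m],\ I\subseteq[m],\ \eta\in V_i\setminus\{\gamma_i\}).
\end{equation}
Let $A$ be the set~\eqref{class} determined by these data. It contains~$x$.

Let $y=\sum_ia_ie_{\eta_i}\in A$ be represented as in~\eqref{class}, and put
$d=\|v-y\|$. Set $I=\{i:\eta_i=\gamma_i\}$, $J=[m]\setminus I$ and
$y_J=\sum_{i\in J}a_ie_{\eta_i}$, so that $y=x_I+y_J$. By~\eqref{avoid},
$|\phi_I(y_J)|\le\epsilon$, and hence
\[ \|v-x_I\|\le|\phi_I(v-y)|+|\phi_I(y_J)|+\epsilon\le d+2\epsilon. \]
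It follows that $\|y_J\|\le\|v-x_I\|+d\le2d+2\epsilon$, and so
$\|x_J\|\le t_J+\epsilon\le\|y_J\|+\epsilon\le2d+3\epsilon$. Therefore
$\|v-x\|\le\|v-x_I\|+\|x_J\|\le3d+5\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{ellinfty}}]
The map
\[ f(v)=\bigl(\dist(v,A)-\dist(0,A)\bigr)_{A\in\mathcal C} \]
is $1$-Lipschitz from~$X$ into $\ell_\infty(\mathcal C)$. By
Lemma~\ref{separate}, $\|f(v)-f(x)\|\ge\|v-x\|/3$ whenever $v\in X$ and $x$
is a rational combination of the vectors~$e_\gamma$. By continuity, this
holds for all $x\in X$.
\end{proof}

\section{Obstructions and consequences}\label{seclimits}
\noindent
Let $T$ be a tree without maximal elements. We call $T$ \emph{Baire} if,
whenever $u\in T$ and $O_j$ $(j\in\N)$ are upward closed subsets of
$\{v:v\ge u\}$ which are cofinal in that set, we have
$\bigcap_jO_j\ne\emptyset$. For $t\in T$, let $u_t\in\ell_\infty(T)$ be the
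indicator function of $\{s\in T:s>t\}$, and let $X_T$ be the closed linear
span of these functions.

The ordinal~$\omega_1$ is a Baire tree, and $X_{\omega_1}$ is isometric to
the hyperplane $\{f\in C[0,\omega_1]:f(0)=0\}$. In that case, the
non-embeddability into~$\ell_\infty$ asserted in Proposition~\ref{tree} below
is Kalton's theorem~\cite{Ka}. We adapt his use of interlacing sequences to
trees. A \emph{$k$-chain} is a strictly increasing sequence of length~$k$
in~$T$.

\begin{lemma}\label{interlace}
Let $T$ be a Baire tree, $n\ge1$, and $\chi$ a map from the $2n$-chains
of~$T$ to~$\N$. Then there are $2n$-chains $(a,b)$ and $(a',b')$, each
written as a concatenation of two $n$-chains, such that
$\chi(a,b)=\chi(a',b')$ and $b_1<a'_1<b_2<a'_2<\dots<b_n<a'_n$.
\end{lemma}

\begin{proof}
Let $c$ be a $k$-chain, where $0\le k\le2n$, and let $u\in T$ majorize~$c$.
By downward recursion on~$k$, we define the statement \emph{$u$ gives $c$ the
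colour~$j$}. For $k=2n$, it means that $\chi(c)=j$. For $k<2n$, it means that
for every $v\ge u$ there are $w\ge t>v$ such that $w$ gives $(c,t)$ the
colour~$j$. The statement remains true when $u$ is increased.

We claim that, for all $c$ and~$u$, some $v\ge u$ gives $c$ a colour. This is
clear for $k=2n$. Suppose that it holds for chains of length $k+1$, but fails
for a $k$-chain~$c$ and some~$u$. Let $O_j$ be the set of $v\ge u$ for which
there are no $w\ge t>v$ such that $w$ gives $(c,t)$ the colour~$j$. This set
is upward closed, and it is cofinal above~$u$ because no $v\ge u$ gives $c$
the colour~$j$. Take $v\in\bigcap_jO_j$ and $t>v$. By hypothesis, some
$w\ge t$ gives $(c,t)$ a colour, which is a contradiction.

In particular, some node gives the empty chain a colour~$j$. Now suppose that
a node~$w$ gives two chains the colour~$j$. If one of them has length less
than~$2n$, then we can extend it by a point $t>w$ and find $w'\ge t$ which
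gives both resulting chains the colour~$j$. Starting from two empty chains,
we may thus add points in any order we please. We add first~$a$, then
$b_1,a_1',\ldots,b_n,a_n'$, and finally~$b'$.
\end{proof}

\begin{proposition}\label{tree}
Let $T$ be a Baire tree with $|T|\le\mathfrak c$. Then $X_T$ has no coarse
embedding, and $B_{X_T}$ has no uniform embedding, into~$\ell_\infty$ or into
any sparse space.
\end{proposition}

\begin{proof}
Since $|X_T|\le\mathfrak c$, Theorem~\ref{ellinfty} reduces the problem to
the target~$\ell_\infty$. For an $n$-chain~$a$, put
$x_a=\sum_{i=1}^nu_{a_i}$. Then $\|x_a\|\le n$. Moreover, $\|x_a-x_b\|=n$ if
$a_n<b_1$, while $\|x_a-x_b\|\le1$ if $a$ and~$b$ interlace, that is, if
$a_1<b_1<\dots<a_n<b_n$.

Suppose that $f$ is an embedding of either kind. Put $g(a)=f(x_a)$ in the
coarse case and $g(a)=f(x_a/n)$ in the uniform case. If $n$ is large enough,
there is $\theta>0$ such that $\|g(a)-g(b)\|\le\theta$ whenever $a$ and~$b$
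interlace, while $\|g(a)-g(b)\|>\theta$ whenever $a_n<b_1$.

For each $2n$-chain $(a,b)$, we can therefore choose a coordinate $k\in\N$, a
sign~$\sigma$ and a rational number~$r$ such that
$\sigma g(a)_k<r<\sigma g(b)_k-\theta$. Colour $(a,b)$ by $(k,\sigma,r)$, and
apply Lemma~\ref{interlace}. The resulting chains satisfy
$\sigma g(b)_k-\sigma g(a')_k>\theta$, although $b$ and~$a'$ interlace. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~{\normalfont\ref{ordinal}}]
Apply Proposition~\ref{tree} with $T=\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{wld}}]
(i). Let $S\subseteq\omega_1$ be a stationary set with stationary complement.
Let $T$ be the tree of non-empty compact subsets of~$S$, ordered by
end-extension. Since $S$ is stationary, $T$ is Baire, by a theorem of
Baumgartner, Harrington and Kleinberg~\cite{BHK}. It has no uncountable
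chain, since the union of such a chain would be a club subset of~$\omega_1$
contained in~$S$. (The use of this tree to produce Corson compacta is due to
Todor\v cevi\'c; see~\cite{To}.) As $|T|\le\mathfrak c$,
Proposition~\ref{tree} applies, and it remains to show that $X_T$ is WLD.

Let $\phi\in X_T^*$ and $\delta>0$. If $s$ and~$t$ are incomparable, then
$u_s$ and~$u_t$ are disjointly supported. Hence every antichain in the set
$\{t\in T:|\phi(u_t)|>\delta\}$ has at most $\|\phi\|/\delta$ elements. By
Dilworth's theorem this set is a finite union of chains, and so it is
countable.

(ii). Let $X$ be the closed span of $(e_\gamma)_{\gamma<\omega_1}$, where
every functional on~$X$ has countable support. Choose $D\subseteq B_{X^*}$
with $|D|\le\aleph_1$ such that (S1) holds with $\lambda=1$. Let $\mathbb P$
consist of the finite sets~$p$ of triples $(\gamma,\phi,\delta)$, with
$\gamma<\omega_1$, $\phi\in D$ and $\delta>0$ rational, such that
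\[ |\phi(e_{\gamma'})|\le\delta\quad\text{whenever}\quad
   (\gamma,\phi,\delta),(\gamma',\phi',\delta')\in p\ \text{and}\
   \gamma\ne\gamma'. \]
Order $\mathbb P$ by reverse inclusion. We show that it satisfies the
countable chain condition, using the ultrafilter argument of Baumgartner,
Malitz and Reinhardt~\cite{BMR}.

Assume that $(p_\alpha)_{\alpha<\omega_1}$ is an antichain, and let
$s_\alpha$ be the set of first coordinates of the members of~$p_\alpha$. By
thinning out, we may suppose that:
\begin{itemize}
\item the sets $s_\alpha$ form a $\Delta$-system with root~$s$;
\item for some~$l$ and some $\delta_0>0$, each $p_\alpha$ has $l$~members,
  with second coordinates $\phi_{\alpha,1},\ldots,\phi_{\alpha,l}$ and third
  coordinates at least~$\delta_0$;
\item $s_\beta\setminus s$ is disjoint from $\supp\phi_{\alpha,j}$ whenever
  $\alpha<\beta$ and $j\in[l]$.
\end{itemize}
Let $\alpha<\beta$. Since $p_\alpha\cup p_\beta\notin\mathbb P$, some triple
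$(\gamma,\phi,\delta)$ in one of these two conditions satisfies
$|\phi(e_\eta)|>\delta$ for a first coordinate $\eta\ne\gamma$ of the other.
The point~$\eta$ is not in~$s$, because both sets belong to~$\mathbb P$. In
view of the third property, we conclude that
\[ |\phi_{\beta,j}(e_\eta)|>\delta_0\quad\text{for some }j\in[l]\text{ and }
   \eta\in s_\alpha\setminus s. \]
Take an ultrafilter on~$\omega_1$ which contains the co-countable sets, and
let $\phi_j$ be the weak$^*$ limit of $(\phi_{\beta,j})_{\beta<\omega_1}$
along it. For each~$\alpha$, there are then $j\in[l]$ and
$\eta\in s_\alpha\setminus s$ with $|\phi_j(e_\eta)|\ge\delta_0$. The sets
$s_\alpha\setminus s$ are pairwise disjoint, so some~$\phi_j$ has uncountable
support, a contradiction.

Under $\mathrm{MA}(\aleph_1)$, every partial order of cardinality at
most~$\aleph_1$ with the countable chain condition is a countable union of
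centred sets~\cite{We}. Write $\mathbb P=\bigcup_{k\in\N}G_k$ in this way,
and let $\Gamma_k$ be the set of first coordinates of the triples occurring
in members of~$G_k$. For any triple, the singleton $\{(\gamma,\phi,\delta)\}$
belongs to some~$G_k$. Then $\gamma\in\Gamma_k$, and
$|\phi(e_\eta)|\le\delta$ for each $\eta\in\Gamma_k\setminus\{\gamma\}$. This
proves~(S2).

For the final clause, both statements follow from $\mathrm{MA}(\aleph_1)$,
by~(ii) and Theorems \ref{cnought} and~\ref{ellinfty}. Under the Continuum
Hypothesis, the space in~(i) has density~$\aleph_1$ and refutes both,
because $c_0(\omega_1)$ is sparse.
\end{proof}

The lower bounds in Corollary~\ref{sharp} come from the following
quantitative version of the known size obstruction \cite{PR,AKLR,HS}.

\begin{lemma}\label{lower}
Let $(v_\gamma)_{\gamma<\omega_n}$ be a family in~$B_X$, and write
$v_A=\sum_{\gamma\in A}v_\gamma$ for finite $A\subseteq\omega_n$. Suppose
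that $\|v_A-v_B\|\ge L$ whenever $A$ and~$B$ are disjoint and have $n+1$
elements. If $X$ embeds into some~$c_0(\Gamma)$ with distortion at most~$K$,
then $K\ge L/4$.
\end{lemma}

\begin{proof}
Take $f\colon X\to c_0(\Gamma)$ with $\|x-y\|\le\|f(x)-f(y)\|\le K\|x-y\|$.
Let $\rho(x)$ be obtained from $f(x)/(2K)$ by rounding each coordinate
towards zero to an integer. If $\rho(x)=\rho(y)$, then $\|x-y\|\le4K$.
Moreover, $\rho[B(x,1)]$ is finite, since it is a bounded set of
integer-valued functions supported in the finite set
$\{\gamma:|f(x)(\gamma)|\ge K\}$.

For each $w$ of the form $\rho(v_A)$ with $|A|=n+1$, choose a set~$A_w$ with
$|A_w|=n+1$ and $\rho(v_{A_w})=w$. For $|R|=n$, the set
\[ g(R)=\bigcup\bigl\{A_w: w=\rho(v_R+v_\gamma)\ \text{for some}\
   \gamma\in\omega_n\setminus R\bigr\} \]
is finite. Let $A$ be given by Theorem~\ref{free}, and let $w=\rho(v_A)$. For
each $\gamma\in A$ we have $A_w\subseteq g(A\setminus\{\gamma\})$, so that
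$\gamma\notin A_w$. Hence $L\le\|v_A-v_{A_w}\|\le4K$.
\end{proof}

\begin{proof}[Proof of Corollary~{\normalfont\ref{sharp}}]
(i). The upper bound is part of Theorem~\ref{cnought}. For the lower bound,
apply Lemma~\ref{lower} to the unit vectors of~$\ell_p(\omega_n)$, with
$L=(2n+2)^{1/p}$, and let $p$ decrease to~$1$.

(ii). Sufficiency follows from Theorem~\ref{cnought}. Suppose that $X$ is
superreflexive and has density at least~$\aleph_\omega$, and let $n\ge1$.
Since $X$ is reflexive, fewer than~$\aleph_n$ functionals cannot separate its
points. We can therefore choose unit vectors $v_\gamma$ $(\gamma<\omega_n)$
recursively, so that $v_\gamma$ is annihilated by a set of fewer
than~$\aleph_n$ functionals which is $1$-norming for the span of its
predecessors. Every finite subfamily, in increasing order, is then a monotone
basic sequence.

By the theorem of Gurari\u\i, Gurari\u\i\ and James (see~\cite{Ja}), there
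are $c>0$ and $r<\infty$, depending only on~$X$, such that
$\|\sum_ia_ix_i\|\ge c(\sum_i|a_i|^r)^{1/r}$ for each normalized monotone
basic sequence~$(x_i)$ in~$X$. Thus Lemma~\ref{lower} applies with
$L=c(2n+2)^{1/r}$. As $n$ is arbitrary, $X$ has no bi-Lipschitz embedding
into any~$c_0(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~{\normalfont\ref{dichotomy}}]
The alternatives exclude each other, because $c_0(\omega_1)$ embeds
into~$\ell_\infty$ by Theorem~\ref{ellinfty}. The density of~$X$ is at
most~$\aleph_1$, so (I) holds if $X$ is isomorphic to a subspace of a WCG
space. Being hyperplanes of $C[0,\omega_1]$, the spaces $C_0[0,\omega_1)$
and~$X_{\omega_1}$ are isomorphic. Hence, by Proposition~\ref{tree}, (II)
holds as soon as $X$ contains a copy of~$C_0[0,\omega_1)$.

By \cite[Theorem~1.2]{KKL}, a quotient of~$C_0[0,\omega_1)$ either embeds
linearly into a Hilbert-generated, and hence WCG, space, or contains a copy
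of~$C_0[0,\omega_1)$. This settles the first case.

Now let $X=C(K)$. By \cite[Theorem~1.1]{KKL}, either $K$ is uniformly
Eberlein compact, or $K$ contains
$\{\mu\}\cup\{\mu+c\delta_\alpha:\alpha\in E\}$ for some measure~$\mu$, some
scalar $c\ne0$ and some club $E\subseteq\omega_1$. In the former case, $C(K)$
is WCG by~\cite{AL}. In the latter, the evaluation operator
$J\colon C_0[0,\omega_1)\to C(K)$ satisfies
$2\|Jf\|\ge|c|\sup_{\alpha\in E}|f(\alpha)|$. It is therefore bounded below
on the subspace of those~$f$ for which
$f(\alpha)=f(\min(E\setminus\alpha))$ for all~$\alpha$, and this subspace is
isometric to $C_0(E)\cong C_0[0,\omega_1)$.
\end{proof}

\end{document}
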